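\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{con}{Condition}
\newtheorem{exa}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}

\title{\textbf{The Sharp Sparsity Boundary for Testing a Modality\\ in Integrative Factor Regression}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question in multimodal data analysis is whether one modality is associated with the outcome given the others. Li and Li (2022) answered it with a factor-adjusted score test that has a $\chi^2$ limit. With $n$ subjects, $p_m$ tested variables and $q$ other variables, of which $s$ are active, their theory requires $s\log q=o(\sqrt n)$, $s^2\log q=o(p_m)$, and a sparse projection of the tested factors on the other variables. In this article, we determine exactly when such a test exists. Let $d\to\infty$ be the size of the smallest modality. We prove that the size and local power of the score test with known factors can be attained if and only if
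\[
\min\left\{\frac qn,\ \frac{s\log(2+q/n)}{\sqrt n\vee(d\wedge n)}\right\}\to0 .
\]
No sparsity of the projection is needed. When $q\ge n^{1+\delta}$, one test, computed by principal components and convex programming without knowledge of $s$, attains this boundary. We also give the detection rate beyond the boundary, and prove that it is minimax under a growth condition on $q$.
\end{abstract}

\noindent{\bf Keywords:} Data integration; Factor analysis; High-dimensional inference; Local power; Minimax testing; Sparsity.

\section{Introduction}

Multimodal studies record several kinds of measurements on the same subjects, such as gene expression and methylation, or structural and molecular brain images. One often wants to know whether a whole modality matters once the others are in the model. This is difficult because both the tested and the nuisance coefficient vectors can be longer than the sample size, and because the variables are strongly correlated.

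Li and Li (2022) turned these correlations to advantage. They reduced the tested modality to its latent factors and applied the decorrelated score of Ning and Liu (2017). Their Theorems 1 and 2 give central and noncentral $\chi^2$ limits under the null and under local alternatives. Their Condition 4 implies
\begin{equation}\label{eq:old}
s\log q=o(\sqrt n)\quad\text{and}\quad s^2\log q=o(p_m).
\end{equation}
It also requires the projection of the tested factors on the other variables to be sparse. In this theory, estimating the factors can only tighten the sparsity requirement.

Later work on factor-augmented regression has studied tests of model adequacy (Fan, Lou and Yu, 2024; Beyhum and Striaukas, 2024). Jin, Wu and Li (2026) tested modalities in generalized linear models, assuming a bounded covariance spectrum and a minimum marginal signal. For one coefficient among $p$ with unknown covariance, Cai and Guo (2017) obtained the minimax rate $n^{-1/2}+s\log p/n$ for $s\le p^{1/2-\delta}$. Xie and Huang (2026) treated general linear functionals in the same range. Root-$n$ inference beyond $s\log p=o(\sqrt n)$ is possible when the covariance is known, or when a row of its inverse is exactly or approximately sparse (Javanmard and Montanari, 2018; Bellec and Zhang, 2022; Bradic, Fan and Zhu, 2022; Bradic et al., 2025). For $p=O(n)$, Shinkyu and Sueishi (2022) reached $s=o(\sqrt{n/\log p})$ by using a small tuning parameter. None of these results determines how much sparsity a modality test needs.

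In this article, we answer that question. First, we construct a computable test that has both $\chi^2$ limits whenever
\begin{equation}\label{eq:new}
s\log q=o(D_n),\qquad D_n=\sqrt n\vee(d\wedge n),\qquad d=\min_l p_l ;
\end{equation}
see Theorems \ref{thm:null} and \ref{thm:power}. The sizes of the modalities now relax the requirement, and the projection may be dense. Second, we give a condition that is necessary and sufficient for every order of growth of $s$, $q$ and $d$; see Theorem \ref{thm:iff}. It shows that the correct logarithm is $\log(2+q/n)$. Third, we study the detection rate when this condition fails; see Theorem \ref{thm:rate}.

Several of our tools are borrowed. Balancing weights come from Zhang and Zhang (2014) and Javanmard and Montanari (2014), cross-fitting from Chernozhukov et al.\ (2018), and regression on estimated factors from Bai and Ng (2006). Hiding a signal in a sparse cross-covariance is the idea behind the lower bound of Cai and Guo (2017). Our lower bound compares two mixtures, and this removes their restriction on $s$ from the boundary.

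We use the following notation. We write $\|\cdot\|_2$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_0$ for the support size, and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. For vectors indexed by a set $I$ of subjects, let $\langle a,b\rangle_n=a'b/|I|$ and $\|a\|_n^2=\langle a,a\rangle_n$. The subscripts $m$ and $-m$ refer to the tested modality and to all others. The symbols $c,C$ denote positive constants, and $\lesssim$, $\asymp$ hide such constants. Limits are taken as $n\to\infty$ along arbitrary sequences of laws in the stated class, so they hold uniformly over that class.

Section \ref{sec:model} gives the model and Section \ref{sec:est} the estimators. Section \ref{sec:test} develops the test, Section \ref{sec:iff} the exact boundary, and Section \ref{sec:rate} the detection rate. Section \ref{sec:disc} lists what remains open. All proofs are in Section \ref{sec:supp}.

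\section{Integrative factor regression model}\label{sec:model}

We observe $n$ independent copies of $(x,y)$, where $x=(x_1',\dots,x_M')'$ and
\[
x_l=\Lambda_lf_l+u_l\in\mathbb R^{p_l},\qquad y=\sum_{l=1}^Mx_l'\beta_l+\eps .
\]
The number of modalities $M\ge2$ and the numbers of factors $K_l=\dim f_l\ge1$ are fixed and known, and $d=\min_lp_l\to\infty$. Let $f$ and $u$ stack the factors and the idiosyncratic errors, and let $\Lambda=\operatorname{diag}(\Lambda_1,\dots,\Lambda_M)$. Capital letters $X,Y,F,U$ denote the sample arrays. We write $q=\sum_{l\ne m}p_l$ and $W=X_{-m}$. We test
\[
H_0:\beta_m=0\quad\text{versus}\quad H_a:\beta_m\ne0,
\]
and, following Li and Li (2022), we measure alternatives by $\gamma_m=\Lambda_m'\beta_m$.

Let $\Gamma f_{-m}$ be the linear projection of $f_m$ on $f_{-m}$. Define
\[
V=\var(f_m-\Gamma f_{-m}),\qquad h=V^{-1/2}(f_m-\Gamma f_{-m}).
\]
When $f$ and $u$ are uncorrelated,
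\begin{equation}\label{eq:h}
\E(hh')=I,\qquad \E(hx_{-m}')=0,\qquad \E(hx_m'\beta_m)=V^{1/2}\gamma_m .
\end{equation}
Thus $h\eps$ is the decorrelated score that one would use if the factors were known.

\section{Estimation}\label{sec:est}

First, we estimate the factors of every modality by principal components (Fan, Liao and Mincheva, 2013). Let $\hat F_l$ be $\sqrt n$ times the $K_l$ leading left singular vectors of $X_l$. Let $\hat P$ be the orthogonal projection onto the span of all the $\hat F_l$, and $\hat P_-$ the projection onto the span of those with $l\ne m$. Let $\tilde H\in\mathbb R^{n\times K_m}$ be $\sqrt n$ times an orthonormal basis of the range of $\hat P-\hat P_-$.

Next, we split the subjects into two folds $I_1,I_2$ of nearly equal size. We obtain $\hat H$ by projecting each column of $\tilde H$, in Euclidean distance, onto the convex set
\[
\mathcal C=\{v\in\mathbb R^n:\ \|W_{I_k}'v_{I_k}\|_\infty\le n\lambda,\ k=1,2\},\qquad \lambda=C_\lambda\sqrt{(\log q)/n}.
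\]
Here $C_\lambda$ is a sufficiently large constant.

Finally, let $\hat\beta^{(k)}$ minimize $\frac12\|Y-Wv\|_n^2+\lambda\|v\|_1$ on the fold other than $I_k$. The residual vector $R$ has blocks $R_{I_k}=Y_{I_k}-W_{I_k}\hat\beta^{(k)}$, and $\hat\sigma^2=\|R\|_n^2$.

The second step gives two controls on the bias at once. Membership in $\mathcal C$ bounds it by the $L_1$ error of the Lasso. Moreover, the true scores lie in $\mathcal C$ with high probability, so the projection can only move $\tilde H$ closer to them. This bounds the bias by the product of the $L_2$ error of the Lasso and the error of the factors.

\section{Hypothesis test of a whole modality}\label{sec:test}

Our test statistic is
\[
Q_n=R'\hat H(\hat H'\hat H)^{-1}\hat H'R/\hat\sigma^2 .
\]
We reject $H_0$ when $Q_n$ exceeds $\chi^2_\alpha$, the upper $\alpha$-quantile of $\chi^2(K_m)$, where $\alpha\in(0,1)$. The following conditions involve a fixed constant $C_0$, taken large enough in terms of the $K_l$.

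\begin{con}\label{c1}
The vectors $f$ and $u$ have mean zero and are uncorrelated. For unit vectors $a$, both $\|a'f\|_{\psi_2}$ and $\|a'u\|_{\psi_2}$ are at most $C_0$. Given $(f,u)$, the error $\eps$ has mean zero, constant variance $\sigma^2\in[C_0^{-1},C_0]$, and $\psi_2$-norm at most $C_0$.
\end{con}

\begin{con}\label{c2}
The eigenvalues of $\Lambda_l'\Lambda_l/p_l$ lie in $[C_0^{-1},C_0]$, and the entries of $\Lambda_l$ are bounded by $C_0$ in absolute value.
\end{con}

\begin{con}\label{c3}
We have $\var(f_l)=I$, and the eigenvalues of $\var(f)$ and $\var(u)$ lie in $[C_0^{-1},C_0]$.
\end{con}

\begin{con}\label{c4}
We have $\|\beta_{-m}\|_0\le s$ for some $1\le s\le q$, and $\var(y)\le C_0$.
\end{con}

\noindent
Let $\Theta$ be the class of laws satisfying Conditions \ref{c1}--\ref{c4}. The factors may be correlated across modalities, and so may the idiosyncratic errors. Neither $\var(u)$ nor $\beta_m$ needs to be sparse. The bound on $\var(y)$ is needed only in Section \ref{sec:rate}.

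Li and Li (2022) assume only that $\eps$ is uncorrelated with $(f,u)$, but their variance formula also needs a form of homoscedasticity, which Condition \ref{c1} supplies. The bound on $\var(u)$ is their Condition 7. We add that $\var(f)$ is nonsingular and that every modality grows. Proposition \ref{pro:old} shows that these two additions are unnecessary in their range of sparsity.

\begin{thm}\label{thm:null}
Suppose Conditions \ref{c1}--\ref{c4} hold and $s\log q=o(D_n)$. Then, under $H_0$,
\[
Q_n\xrightarrow{D}\chi^2(K_m).
\]
\end{thm}

We compare this with \eqref{eq:old} in three scenarios. If $d\le\sqrt n$, we need only the first half of \eqref{eq:old}. If $\sqrt n<d<n$, we need $s\log q=o(d)$. If $d\ge n$, we need $s\log q=o(n)$, the usual condition for consistency of the Lasso. The admissible sparsity then grows from $\sqrt n/\log q$ to $n/\log q$.

Removing the sparsity of the projection also matters. Take $M=2$ with one factor per modality, unit loadings, $\var(u)=I$, and factor correlation $\varrho\neq0$. The projection of $f_m$ on $x_{-m}$ has all $q$ coefficients equal to $\varrho/(1+q)$. This basic model is covered by Theorem \ref{thm:null}, whereas for $q\ge\sqrt n$ it violates Condition 4 of Li and Li (2022).

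\begin{pro}\label{pro:old}
Suppose Conditions \ref{c1}--\ref{c4} hold, except that $\var(f)$ may be singular, and replace $d\to\infty$ by $p_m,q\to\infty$. Suppose the residual $\xi$ of $f_m$ from its linear projection on $x_{-m}$ has bounded sub-Gaussian norm and $\var(\xi)\succeq cI$. Let $\hat H$ be any function of $X$ that has columns in $\mathcal C$, entries bounded by $n^{1/4}$, and $\|\hat H'\hat F_m/n-I\|_2\le1/2$. If $s\log q=o(\sqrt n)$, such a matrix exists with probability tending to one, and $Q_n\xrightarrow{D}\chi^2(K_m)$ under $H_0$.
\end{pro}

Next, we turn to local power. Let $\chi^2(K_m,\nu)$ have noncentrality $\nu$.

\begin{thm}\label{thm:power}
Suppose Conditions \ref{c1}--\ref{c4} hold and $s\log q=o(D_n)$. If $\|\gamma_m\|_2=O(n^{-1/2})$ and $\|\beta_m\|_2^2=o\{(d\wedge n)/n\}$, then
\[
\sup_{x>0}\left|\Pr(Q_n\le x)-\Pr\{\chi^2(K_m,\nu_n)\le x\}\right|\to0,\qquad \nu_n=n\gamma_m'V\gamma_m/\sigma^2 .
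\]
\end{thm}

The noncentrality agrees asymptotically with that of Li and Li (2022). Their information matrix is $\var(\xi)/\sigma^2$, and $\var(\xi)=V+O(1/d)$. To see this, note that $h$ is uncorrelated with $x_{-m}$, and that $(\Lambda_l'\Lambda_l)^{-1}\Lambda_l'x_l$ predicts $f_l$ with mean squared error $O(1/p_l)$. A restriction on $\|\beta_m\|_2$ cannot be avoided, because $\gamma_m$ is only approximately identified.

\begin{exa}
Take independent Gaussian modalities, $K_m=1$, $p_m$ even, $\Lambda_m=(1,\dots,1)'$ and $\var(u_m)=I$. Let $v$ have half its entries $1$ and half $-1$, and let $\beta_m=tv/\sqrt{p_m}$. Then $\gamma_m=0$. The loading $\tilde\Lambda_m=\Lambda_m+v/(8p_m)$, with idiosyncratic covariance $I+\Lambda_m\Lambda_m'-\tilde\Lambda_m\tilde\Lambda_m'$, gives the same law of $(x,y)$ but has $\gamma_m=t/(8\sqrt{p_m})$. A limit of the form in Theorem \ref{thm:power} therefore requires $t^2=o(p_m/n)$. The same restriction is needed in Theorem 2 of Li and Li (2022).
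\end{exa}

\section{The exact boundary for testing a modality}\label{sec:iff}

We now ask when any test can behave as in Theorems \ref{thm:null} and \ref{thm:power}. Let
\[
\N(t)=\{P\in\Theta:\var(x_m'\beta_m)\le t^2/n\},\qquad \Pi(P)=\Pr\{\chi^2(K_m,\nu_n)>\chi^2_\alpha\}.
\]
We call a sequence of possibly randomized tests $\phi_n$ \emph{oracle-equivalent} if, for every fixed $t>0$,
\[
\sup_{P\in\N(t)}|\E_P\phi_n-\Pi(P)|\to0 .
\]
Since $\N(t)$ contains the null, such tests have asymptotic size $\alpha$.

\begin{thm}\label{thm:iff}
Let $s\ge2$. An oracle-equivalent sequence of tests exists if and only if
\begin{equation}\label{eq:iff}
\min\left\{\frac qn,\ \frac{s\log(2+q/n)}{D_n}\right\}\to0 .
\end{equation}
If \eqref{eq:iff} fails, no sequence of tests of asymptotic level $\alpha$ has power at least $\Pi-o(1)$ uniformly on every $\N(t)$, even for Gaussian data.
\end{thm}

We make three remarks. First, if $q\ge n^{1+\delta}$, then \eqref{eq:iff} is the same as \eqref{eq:new}. The test based on $Q_n$ is then oracle-equivalent whenever any test is. Second, if $q\asymp n$, the boundary is $s=o(D_n)$ with no logarithm, so \eqref{eq:new} is not necessary in general. The test we use to gain this factor depends on $s$ and on a combinatorial search. Third, the boundary is set by the smallest modality, even when it is not the one under test. Uncertainty about its factors passes to $f_m$ through the correlation between the factors.

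\section{Minimax detection rate}\label{sec:rate}

When \eqref{eq:iff} fails, it is natural to ask how large $\gamma_m$ must be for detection. Define
\[
\rho_n=\frac1{\sqrt n}+\min\left\{\frac{s\log q}{n},\ \sqrt{\frac{s\log q}{nd}},\ \frac1{\sqrt d}\right\}.
\]
For a set of alternatives $\mathcal A\subset\Theta$, let
\[
\mathcal R(\mathcal A)=\inf_\phi\Big\{\sup_{P\in\Theta,\,\beta_m=0}\E_P\phi+\sup_{P\in\mathcal A}\E_P(1-\phi)\Big\}.
\]

\begin{thm}\label{thm:rate}
Let $\omega_n\to\infty$. Then the following results hold.
\begin{enumerate}
\item[(a)] $\mathcal R\{\|\gamma_m\|_2\ge\omega_n(\rho_n+\|\beta_m\|_2/\sqrt d)\}\to0$.
\item[(b)] If $p_m\wedge n=O(d)$, then $\mathcal R\{\|\gamma_m\|_2\ge\omega_n\rho_n\}\to0$.
\item[(c)] If $s\ge2$ and $n\rho_n\le q^{1/2-\delta}$ for some fixed $\delta>0$, then
\[
\mathcal R\{\|\gamma_m\|_2\ge\rho_n/\omega_n,\ \|\beta_m\|_2\le\|\gamma_m\|_2\}\to1 .
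\]
\end{enumerate}
\end{thm}

Under the condition in (c), $\rho_n$ is thus the minimax rate over alternatives with $\|\beta_m\|_2\le\|\gamma_m\|_2$. It is also the minimax rate over all $\beta_m$ when $p_m\wedge n=O(d)$, which is automatic for two modalities with $q\ge n$. The condition in (c) holds, for some $\delta$, for every $s$ if $q\ge n^{2+\delta'}$. It also holds if $s\le q^{1/2-\delta'}$ and $q\ge n^{1+\delta'}$.

The first term in the minimum is the rate of Cai and Guo (2017), and the other two are gains from the factor structure. In particular, when $d\ge n$, root-$n$ detection needs no sparsity at all.

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:iff} settles when the known-factor test of a modality can be matched. Some related questions remain open. We do not know whether a polynomial-time test attains \eqref{eq:iff} when $q$ is close to $n$. We have not proved that $\rho_n$ is optimal when $n\rho_n>q^{1/2-\delta}$, and we have not found the rate over all $\beta_m$ when $p_m\wedge n\gg d$. As in Li and Li (2022), power is measured through $\gamma_m$, so alternatives orthogonal to the loadings call for a separate analysis. Our results are asymptotic, and we have not studied finite-sample performance.

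\section{Supplementary Materials}\label{sec:supp}

Throughout, we write $b=\beta_m$, $\beta=\beta_{-m}$, $\gamma=\gamma_m$, and
\[
\eta=d^{-1/2}+n^{-1/2},\qquad \tau^2=1\wedge\frac{s\log q}{n},\qquad L=\log(2+q/n).
\]
Thus $\rho_n=n^{-1/2}+\tau(\tau\wedge d^{-1/2})$. Let $\Sigma=\var(x)$ and $\|v\|_\Sigma^2=v'\Sigma v$, with subvectors padded by zeros. Conditions \ref{c1}--\ref{c3} give
\begin{equation}\label{eq:norm}
\|v\|_\Sigma\asymp\|\Lambda'v\|_2+\|v\|_2,\qquad \|x'v\|_{\psi_2}\lesssim\|v\|_\Sigma,\qquad \max_j\Sigma_{jj}\lesssim1 .
\end{equation}
In particular, $\|v_m\|_\Sigma\lesssim\|v\|_\Sigma$, and $B:=\|b\|_\Sigma\lesssim1$.

Let $H$ have rows $h_i'$, and let $O$ be the orthogonal matrix of Lemma \ref{lem:pca}. If $v$ is independent of the observations in a fold $I$, then \eqref{eq:h} and the Cauchy--Schwarz inequality give, for any random matrix $E$,
\begin{equation}\label{eq:cross}
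n^{-1/2}\|(H_I+E)'W_Iv\|_2=O_P\{(1+\|E\|_F)\|v\|_\Sigma\}.
\end{equation}
A statistic is set to zero on the event, of vanishing probability, that its definition fails. We use Bernstein's inequality, net arguments and sub-Gaussian covariance bounds as in Vershynin (2018, Chapters 2 and 4).

\subsection{Proofs of Theorems \ref{thm:null} and \ref{thm:power}}

\begin{proof}
It suffices to prove Theorem \ref{thm:power}. By \eqref{eq:new}, $\tau\to0$ and
\[
\sqrt n\,\tau(\tau\wedge\eta)\lesssim\min\left\{\frac{s\log q}{\sqrt n},\ \sqrt{\frac{s\log q}{d\wedge n}}\right\}\to0 .
\]
By \eqref{eq:norm} and $d\to\infty$, also $\sqrt n\,\eta B\to0$. Lemma \ref{lem:exp} then gives $\hat H'\hat H/n=I+o_P(1)$, $\hat\sigma^2=\sigma^2+o_P(1)$, and
\begin{equation}\label{eq:goal}
O'S_n=n^{-1/2}H'\eps+\sqrt n\,V^{1/2}\gamma+o_P(1),
\end{equation}
where $S_n=n^{-1/2}\hat H'R$. The vectors $h_i\eps_i$ are i.i.d.\ with mean zero, covariance $\sigma^2I$ and bounded third moments. Since $O$ is orthogonal and $\nu_n$ is bounded, the central limit theorem and P\'olya's theorem complete the proof.
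\end{proof}

\subsection{Proof of Proposition \ref{pro:old}}

\begin{proof}
The first paragraph of the proof of Lemma \ref{lem:pca} gives $\hat F_m=F_mA_m+o_P(\sqrt n)$ with $A_m'A_m=I+o_P(1)$. Let $\Xi$ have rows $\xi_i'$. Since $\E(\xi x_{-m}')=0$ and $\E(\xi f_m')=\var(\xi)$, Bernstein's inequality shows that $\Xi\var(\xi)^{-1}A_m$ meets all the constraints with probability tending to one.

On each fold, the Gram matrix of $W$ is entrywise within $C\lambda$ of $\var(x_{-m})\succeq cI$. As $s\lambda\to0$, the restricted eigenvalue condition holds. Inequality \eqref{eq:basic} with $b=0$ then gives $\|\hat\beta^{(k)}-\beta\|_1=O_P(s\lambda)$. Hence $\hat\sigma^2=\sigma^2+o_P(1)$ and $\hat H'R=\hat H'\eps+O_P(s\log q)$. The constraints force $\hat H'\hat H\succeq nI/4$, so every leverage of $\hat H$ is at most $4K_mn^{-1/2}$. Lindeberg's theorem, given $(F,U)$, completes the proof.
\end{proof}

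\subsection{Proof of Theorem \ref{thm:iff}}

\begin{proof}
We prove sufficiency in Steps 1 to 3 and necessity in Steps 4 and 5.

\emph{Step 1: the test.} For each $n$, we use the construction belonging to the smaller term in \eqref{eq:iff}. We may thus assume that either $q=o(n)$ or $sL=o(D_n)$. Split the subjects into three folds of nearly equal size, indicated by subscripts $1,2,3$.

If $q=o(n)$, let $\hat J$ contain all nuisance variables. Otherwise choose $\omega\to\infty$ with $\omega sL=o(D_n)$, set $\bar\lambda=\sqrt{\omega L/n}$ and $\bar\tau=\bar\lambda\sqrt s$, and obtain $\hat J$ from fold 3 by Lemma \ref{lem:screen}. In this case $\log q\le L+\log n=o(n)$.

Let $\hat\beta$ be the least squares coefficient of $Y_2$ on $W_{2,\hat J}$. Let $Av$ be the corresponding coefficient of $W_2v$, and put $\tilde W=W_1(I-A)$. If $q=o(n)$ or $d>\sqrt n$, let $\hat H_1=\tilde H_1$. Otherwise obtain $\hat H_1$ by projecting the columns of $\tilde H_1$ onto
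\[
\bar{\mathcal C}=\{v:\|\tilde W'v\|_\infty\le2K_m|I_1|\bar\lambda\}.
\]
Put $R_1=Y_1-W_1\hat\beta$. Permute the folds cyclically to define $\hat H$ and $R$ on the whole sample. With $S_n=n^{-1/2}\hat H'R$, we reject when $\|S_n\|_2^2/\|R\|_n^2>\chi^2_\alpha$. It suffices to prove \eqref{eq:goal} and $\|R\|_n^2=\sigma^2+o_P(1)$ on $\N(t)$.

\emph{Step 2: the weights and the bias.} The set $\hat J$ is independent of folds 1 and 2 and has size $o_P(n)$. So, with probability tending to one, the Gram matrices of $W_{1,\hat J}$ and $W_{2,\hat J}$ are within a factor of two of their common expectation. In particular, $\|Av\|_\Sigma\lesssim\|W_2v\|_n$ for all $v$. Also $I-A$ annihilates vectors supported on $\hat J$. Let $E_1=\hat H_1O-H_1$. We claim that
\begin{equation}\label{eq:claim}
\|E_1\|_F=o_P(\sqrt n),\qquad \|(I-A)\beta\|_\Sigma=o_P(1),\qquad \hat H_1'\tilde W\beta=o_P(\sqrt n).
\end{equation}
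If $q=o(n)$, then $(I-A)\beta=0$ and Lemma \ref{lem:pca} proves the claim. Otherwise Lemma \ref{lem:screen} gives $\|(I-A)\beta\|_\Sigma=O_P(\bar\tau)$.

If $d>\sqrt n$, then $\|E_1\|_F=O_P(\sqrt n\eta)$. By \eqref{eq:cross}, $n^{-1/2}\hat H_1'\tilde W\beta=O_P(\sqrt n\eta\bar\tau)$. This is $o_P(1)$ because $\omega sL=o(d\wedge n)$.

If $d\le\sqrt n$, then $\omega sL=o(\sqrt n)$, and membership in $\bar{\mathcal C}$ gives
\[
n^{-1/2}\|\hat H_1'\tilde W\beta\|_2\lesssim\sqrt n\,\bar\lambda\|\beta_{\hat J^c}\|_1=O_P(\sqrt n\,\bar\tau^2)=o_P(1).
\]
It remains to bound $E_1$ in this case. Condition on folds 2 and 3, and delete the zero columns $\hat J$ of $\tilde W$. Its rows are i.i.d.\ and uncorrelated with those of $H_1$. Their covariance is at least $cI$. Its diagonal is bounded with probability tending to one, since $\max_j\|W_2e_j\|_n\lesssim1$ with that probability. So Lemma \ref{lem:re} applies with penalty level $\bar\lambda$.

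Fix a column $g$ of $H_1$, and put $\psi=\tilde W'g/|I_1|$ and $\varpi^2=\sum_j(|\psi_j|-\bar\lambda)_+^2$. By Bernstein's inequality, $\E\varpi^2\lesssim(q/n)e^{-c\omega L}\to0$. Let $\hat v$ minimize $\frac12\|g-\tilde Wv\|_n^2+2\bar\lambda\|v\|_1$. Comparing with $v=0$ gives
\[
\tfrac12\|\tilde W\hat v\|_n^2+\bar\lambda\|\hat v\|_1\le\varpi\|\hat v\|_2\lesssim\varpi\big(\|\tilde W\hat v\|_n+\bar\lambda\|\hat v\|_1\big).
\]
Hence $\|\tilde W\hat v\|_n=o_P(1)$. The optimality conditions give $\|\tilde W'(g-\tilde W\hat v)\|_\infty\le2|I_1|\bar\lambda$. Correcting each column in this way yields a matrix $H^c$ with $\|H^c-H_1\|_F=o_P(\sqrt n)$, such that the columns of $H^cO'$ lie in $\bar{\mathcal C}$. Projection onto a convex set does not increase the distance to its points, so
\[
\|\hat H_1-H^cO'\|_F\le\|\tilde H_1-H^cO'\|_F=o_P(\sqrt n).
\]
This proves \eqref{eq:claim}.

\emph{Step 3: the remaining terms.} Let $v_b$ and $v_\eps$ be the least squares coefficients of $X_{2,m}b$ and $\eps_2$ on $W_{2,\hat J}$. Then
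\[
R_1=\eps_1+X_{1,m}b+\tilde W\beta-W_1v_b-W_1v_\eps .
\]
We have $\|v_b\|_\Sigma=O_P(n^{-1/2})$ and $\|v_\eps\|_\Sigma=o_P(1)$. Thus $\|R_1-\eps_1\|_n=o_P(1)$. By \eqref{eq:cross}, both $(H_1+E_1)'W_1v_b$ and $H_1'W_1v_\eps$ are $o_P(\sqrt n)$. Since $\|X_{1,m}b\|_2=O_P(1)$, \eqref{eq:h} gives $(H_1+E_1)'X_{1,m}b=|I_1|V^{1/2}\gamma+o_P(\sqrt n)$.

Now condition on $(F,U)$, on fold 3 and on the auxiliary randomization. Then $E_1$ is fixed, while $E_1'\eps_1$ and $E_1'W_1v_\eps$ are centered. By the Gram matrix bounds, their second moments are $O(\|E_1\|_F^2)$, so both are $o_P(\sqrt n)$. Summing over the three folds proves \eqref{eq:goal}.

\emph{Step 4: a consequence of oracle power.} Suppose $\phi_n$ has asymptotic level $\alpha$ and power at least $\Pi-o(1)$. Take $P_0,P_1$ from Lemma \ref{lem:lower}, with $t\ge\chi_\alpha+1$ fixed, where $\chi_\alpha=(\chi^2_\alpha)^{1/2}$. Assume $r$ and $\K$ are bounded, and that $\kappa=0$ or $s\to\infty$. The laws in $P_1$ then lie in $\N(t')$ for a fixed $t'$.

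Under $P_0$, $\log L_1$ is asymptotically $N(-t^2/2,t^2)$. The conditional mean of $(\log L_2)_+$ is at most one, so that of $(-\log L_2)_+$ is at most $\K+1$ on the event in the lemma. By Markov's inequality, there is $C_1=C_1(\alpha)$ such that
\[
\log(L_1L_2)\ge-t^2/2-C_1(t+\K+1)
\]
outside an event of $P_0$-probability $(1-\alpha)/2+o(1)$. Since $\E_{P_0}(1-\phi_n)\ge1-\alpha-o(1)$,
\[
\E_{P_1}(1-\phi_n)\ge\{(1-\alpha)/2-o(1)\}\exp\{-t^2/2-C_1(t+\K+1)\}.
\]
On the other hand, the Gaussian tail bound and Lemma \ref{lem:lower}(a) give
\[
1-\Pi\le\exp\{-(\sqrt{\nu_n}-\chi_\alpha)^2/2\}\le\exp\{-t^2/2-t(t\zeta/3+r/4-\chi_\alpha)+o(1)\}.
\]
Therefore, for some $C_2=C_2(\alpha,K_m)$ and all large $n$,
\begin{equation}\label{eq:force}
t(t\zeta/3+r/4)\le C_2(t+\K+1).
\end{equation}

\emph{Step 5: contradiction.} If \eqref{eq:iff} fails, then $q\gtrsim n$ and $sL\gtrsim D_n$ along a subsequence. There $k\gtrsim D_n/L$ in Lemma \ref{lem:lower}, so for some constant $C_3$,
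\[
\K\lesssim\frac nq(r+t\zeta)^2(2+q/n)^{C_3n\zeta/D_n}.
\]
Along a further subsequence, one of three cases holds.

(i) Suppose $d\gtrsim n$, so that $D_n\asymp n$. Take $\kappa=0$ and $\zeta$ a small constant. Then $\K\le Ct^2\zeta^2$ with $C$ free of $t$ and $\zeta$. Inequality \eqref{eq:force} fails if $\zeta$ is small enough and $t$ is then large enough.

(ii) Suppose $d=o(n)$ and $q\asymp n$, so that $s\to\infty$. Fix $r=8C_2$, and take $\zeta=a_0D_n/n\to0$ and $\kappa=r/(\sqrt n\zeta)$. Then $\kappa\le r/a_0$ and $\kappa^2\zeta d\le r^2/a_0$, so Lemma \ref{lem:lower} applies for a large constant $a_0$. The limit superior of $\K$ is bounded by a constant free of $t$. So \eqref{eq:force} fails for large $t$.

(iii) Suppose $d=o(n)$ and $q/n\to\infty$. Take $t=0$, and define $\zeta$ and $\kappa$ as in (ii), now with $a_0=1/(2C_3)$ and a small constant $r>0$. Then $\K\to0$, so $P_0$ and $P_1$ merge in total variation by Pinsker's inequality. Hence $\E_{P_1}\phi_n\le\alpha+o(1)$. But $\nu_n\ge r^2/16-o(1)$, so $\Pi$ stays bounded away from $\alpha$, a contradiction.
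\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

\begin{proof}
The infimum in $\mathcal R$ is taken separately for each $n$, so we may argue along subsequences.

For (a), if $\tau\to0$, let $T=\|\hat H'R\|_2/n$ as in Section \ref{sec:est} and apply Lemma \ref{lem:exp}. If $\tau\gtrsim1$, then $\eta\lesssim\rho_n$. In that case let $T=\|\tilde H'Y\|_2/n$, and note that $O'\tilde H'Y/n=V^{1/2}\gamma+O_P(\eta)$ by Lemma \ref{lem:pca} and \eqref{eq:h}. In both cases,
\begin{equation}\label{eq:T}
T=\|V^{1/2}\gamma\|_2+O_P\big(\rho_n+\|b\|_2/\sqrt d+\eta\|\gamma\|_2\big).
\end{equation}
The test that rejects when $T>\sqrt{\omega_n}\rho_n$ proves (a).

For (b), if $\tau\gtrsim1$ or $p_m\gtrsim n$, then $\|b\|_2/\sqrt d\lesssim\rho_n$ and (a) applies. Otherwise we may assume $\tau\to0$, $p_m=o(n)$ and $p_m\asymp d$. Take $\hat b$ from Lemma \ref{lem:b}, and let $T'=T+\|\hat b\|_2/\sqrt d$. Under $H_0$, $T'=O_P(\rho_n)$. In general, $\|b\|_2/\sqrt d\le T'+O_P(\rho_n)$, so \eqref{eq:T} gives $\|\gamma\|_2=O_P(1)(T'+\rho_n)$. We reject when $T'>\sqrt{\omega_n}\rho_n$.

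For (c), note that $q\ge n$. Suppose first that $\tau(\tau\wedge d^{-1/2})\ge n^{-1/2}$. Apply Lemma \ref{lem:lower} with $t=0$, $\zeta=c\tau^2$ and $\kappa=1\wedge(\tau\sqrt d)^{-1}$, where $c$ is small. Then $\|\gamma\|_2\asymp\rho_n$ and $n\zeta/k\le3c\log q$ for large $n$. Hence
\[
\K\lesssim(n\rho_n)^2q^{162c-1}\le q^{162c-2\delta}\to0 .
\]
In the remaining case $\rho_n\le2n^{-1/2}$, and we take $\zeta=\kappa=0$ and $t=\omega_n^{-1/2}$. In both cases $P_0$ and $P_1$ merge in total variation, and the laws in $P_1$ lie in the stated alternative for large $n$.
\end{proof}

\subsection{Additional technical lemmas}

\begin{lem}\label{lem:pca}
There is an orthogonal matrix $O$, depending only on $(F,U)$, such that $\|\tilde HO-H\|_F=O_P(\sqrt n\eta)$.
\end{lem}

\begin{proof}
We have $\|U_l\|_2=O_P(\sqrt n+\sqrt{p_l})$. By Weyl's inequality, the $K_l$th singular value of $X_l$ is at least $c\sqrt{np_l}$ with probability tending to one. Write $\hat F_l=\sqrt nX_lG_l\Delta_l^{-1}$, where $G_l$ holds the leading right singular vectors and $\Delta_l$ the singular values. Substituting $X_l=F_l\Lambda_l'+U_l$ gives $\hat F_l=F_lA_l+O_P(1+\sqrt{n/p_l})$ for some matrix $A_l$. Comparing Gram matrices gives $A_l'A_l=I+o_P(1)$.

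Let $P$ and $P_-$ project onto the spans of $F$ and $F_{-m}$. As $F'F/n$ is well conditioned, $\|\hat P-P\|_2+\|\hat P_--P_-\|_2=O_P(\eta)$. Moreover, $PH=H$ and $\|P_-H\|_F=O_P(1)$. Therefore $H=\tilde HA_0+O_P(\sqrt n\eta)$ with $A_0=\tilde H'H/n$. It follows that $A_0'A_0=I+O_P(\eta)$. Take $O$ to be the orthogonal factor in the polar decomposition of $A_0$.
\end{proof}

\begin{lem}\label{lem:re}
Let $Z$ have at most $q$ columns and a number of i.i.d.\ centered rows $z_i$ of order $n$. Suppose their covariance $\Omega\succeq cI$ has bounded diagonal, and $\|z_i'v\|_{\psi_2}^2\lesssim v'\Omega v$. There is $c_1>0$ such that, if $(q/n)e^{-c_1n\mu^2}\to0$, then with probability tending to one,
\[
(v'\Omega v)^{1/2}\le2\|Zv\|_n+C\mu\|v\|_1\quad\text{for all }v.
\]
If $p_m=o(n)$, the same holds for $Z=X$ with $\|v_{-m}\|_1$ in place of $\|v\|_1$.
\end{lem}

\begin{proof}
We use the matrix deviation inequality of Liaw et al.\ (2017). It states that if $G$ has $N$ independent isotropic rows with bounded sub-Gaussian norm, and $\mathcal T$ is a subset of the unit sphere, then with probability at least $1-2e^{-x^2}$,
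\[
\sup_{v\in\mathcal T}\big|\|Gv\|_2-\sqrt N\big|\le C\Big\{\E\sup_{v\in\mathcal T}|g_0'v|+x\Big\},\qquad g_0\sim N(0,I).
\]
Let $g\sim N(0,\Omega)$. If $v'\Omega v=1$ and $\mu\|v\|_1\le c_2$, then
\[
|g'v|\le c_2\sqrt n+C\Big\{\sum_j(|g_j|-\sqrt n\mu)_+^2\Big\}^{1/2}.
\]
The last term has mean $o(\sqrt n)$. Apply the inequality to $Z\Omega^{-1/2}$ with $x=c_2\sqrt n$ and $c_2$ small. This gives $\|Zv\|_n\ge1/2$ for all such $v$, and homogeneity proves the first claim. For the second, the term $|g_m'v_m|$ adds $O(\sqrt{p_m})=o(\sqrt n)$ to the expected supremum, by \eqref{eq:norm}.
\end{proof}

\begin{lem}\label{lem:exp}
Suppose $\tau\to0$. The estimators of Section \ref{sec:est} satisfy $\|\hat HO-H\|_F=O_P(\sqrt n\eta)$, $\hat\sigma^2=\sigma^2+O_P(\tau+B)$, and
\[
n^{-1/2}O'\hat H'R=n^{-1/2}H'\eps+\sqrt nV^{1/2}\gamma+O_P\big[\eta+\sqrt n\{\tau(\tau\wedge\eta)+\eta B\}\big].
\]
\end{lem}

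\begin{proof}
By \eqref{eq:h} and Bernstein's inequality, the columns of $HO'$ lie in $\mathcal C$ with probability tending to one. So $E=\hat HO-H$ satisfies $\|E\|_F\le\|\tilde HO-H\|_F=O_P(\sqrt n\eta)$.

Let $\Delta=\hat\beta^{(k)}-\beta$ and $S_0=\supp\beta$. On the training fold, $\max_j|\langle We_j,\eps\rangle_n|\le\lambda/2$ with probability tending to one. Comparing the Lasso objective at $\hat\beta^{(k)}$ and at $\beta$ gives
\begin{equation}\label{eq:basic}
\tfrac14\|W\Delta\|_n^2+\tfrac\lambda2\|\Delta\|_1\le\|X_mb\|_n^2+2\lambda\|\Delta_{S_0}\|_1 .
\end{equation}
By Lemma \ref{lem:re}, the last term is at most $C\tau(\|W\Delta\|_n+\lambda\|\Delta\|_1)$. As $\tau\to0$ and $B\lesssim1$, we obtain
\[
\lambda\|\Delta\|_1=O_P(\tau^2+B^2),\qquad \|\Delta\|_\Sigma=O_P(\tau+B).
\]
On $I_k$ we have $R=\eps+X_mb-W\Delta$, which gives the bound on $\hat\sigma^2$.

Since $E$ is a function of $(F,U)$, $n^{-1/2}E'\eps=O_P(\eta)$. By \eqref{eq:h}, $n^{-1/2}(H+E)'X_mb=\sqrt nV^{1/2}\gamma+O_P(\sqrt n\eta B)$. Finally, the term $n^{-1/2}\hat H_{I_k}'W_{I_k}\Delta$ has two bounds. It is $O_P\{\sqrt n(\tau^2+B^2)\}$ by membership in $\mathcal C$, and $O_P\{\sqrt n\eta(\tau+B)\}$ by \eqref{eq:cross}. Considering $B\le\tau$ and $B>\tau$ separately, the smaller bound is $O_P[\sqrt n\{\tau(\tau\wedge\eta)+\eta B\}]$.
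\end{proof}

\begin{lem}\label{lem:screen}
Suppose $\omega\to\infty$, $\omega sL=o(n)$, and the law is in $\N(t)$. Let $\bar\lambda=\sqrt{\omega L/n}$ and $\bar\tau=\bar\lambda\sqrt s$. From one fold and auxiliary randomization, one can construct a set $\hat J$ with
\[
|\hat J|=o_P(n),\qquad \|\beta_{\hat J^c}\|_2=O_P(\bar\tau),\qquad \min_{\supp v\subset\hat J}\|\beta-v\|_\Sigma=O_P(\bar\tau).
\]
\end{lem}

\begin{proof}
All arrays refer to the fold, whose size is $N$. Let $\tau_0^2=s\log(eq/s)/n$. Then $\tau_0^2\le sL/n+(s/n)\log(en/s)$. Since $x\log^2(e/x)$ is bounded on $(0,1]$, we have $\tau_0^4\lesssim sL/n\to0$.

Let $\Omega=\var(x_{-m})$ and $\hat\Omega=W'W/N$. Apply Bernstein's inequality on nets of total size $\exp(Cn\tau_0^2)$. With probability tending to one, for all $s$-sparse unit vectors $a$ and all $2s$-sparse $v$,
\[
\|v\|_\Sigma\le2\|Wv\|_n,\qquad |\langle\eps,Wv\rangle_n|+|a'\Omega^{-1}(\hat\Omega-\Omega)v|\le C\tau_0\|Wv\|_n .
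\]
Hence the best $s$-sparse least squares fit $\check\beta$ satisfies $\|W(\check\beta-\beta)\|_n=O_P(\tau_0)$. Here we used $\|X_mb\|_n=O_P(n^{-1/2})$.

Choose $G\in\mathbb R^{N\times q}$, as a function of $W$ alone, such that its columns satisfy $\|G_j\|_n\le C$ and
\[
|a'(G'W/N-I)v|\le C\tau_0\|Wv\|_n
\]
for all $a,v$ as above. The matrix $W\Omega^{-1}$ qualifies with probability tending to one. Define
\[
\beta^\dagger=\check\beta+G'(Y-W\check\beta)/N=\beta+G'\eps/N+\psi .
\]
The remainder is $\psi=G'X_mb/N-(G'W/N-I)(\check\beta-\beta)$, so
\[
\max_{|T|\le s}\|\psi_T\|_2=O_P(\sqrt{s/n}+\tau_0^2)=o_P(\bar\tau).
\]
In particular, with probability tending to one, fewer than $s$ coordinates of $\psi$ exceed $\bar\lambda/2$ in absolute value. Given $X$, the expected number of such coordinates of $G'\eps/N$ is at most $2qe^{-c\omega L}=o(n)$. Thus $J_0=\{j:|\beta^\dagger_j|>\bar\lambda\}$ has size $o_P(n)$. With $S_0=\supp\beta$,
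\[
\|\beta_{J_0^c}\|_2\le\bar\tau+\|(G'\eps/N)_{S_0}\|_2+\|\psi_{S_0}\|_2=O_P(\bar\tau).
\]

For each $l\ne m$, draw a uniformly random set $T_l$ of $\lceil\omega s\rceil\wedge p_l$ variables of modality $l$. Let $\hat J=J_0\cup\bigcup_lT_l$, which satisfies the first two claims. Let $\Lambda_{T_l}$ hold the rows of $\Lambda_l$ in $T_l$. Condition \ref{c2} and Chebyshev's inequality give $\Lambda_{T_l}'\Lambda_{T_l}\succeq c|T_l|I$ with probability tending to one.

Put $\beta^\circ=\beta_{\hat J^c}$. Let $v$ equal $\beta_{\hat J}$ plus, on each $T_l$, the vector $\Lambda_{T_l}(\Lambda_{T_l}'\Lambda_{T_l})^{-1}\Lambda_l'\beta^\circ_l$. This added vector is zero if $T_l$ is the whole modality. Otherwise its norm is at most $C\|\beta^\circ\|_1/\sqrt s\le C\|\beta^\circ\|_2$. By construction $\Lambda'(\beta-v)=0$, so \eqref{eq:norm} gives the third claim.
\end{proof}

\begin{lem}\label{lem:b}
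If $\tau\to0$ and $p_m=o(n)$, there is an estimator with $\|\hat b-b\|_2=O_P(\sqrt{p_m}\rho_n)$.
\end{lem}

\begin{proof}
Let $\tilde\beta\in\mathbb R^{p_m+q}$ minimize $\frac12\|Y-Xv\|_n^2+\lambda\|v_{-m}\|_1$, and let $\Delta$ be its error. Put $\Sigma_m=\var(x_m)$ and $\vartheta=\tau+\sqrt{p_m/n}$. Since $\|\Sigma_m^{-1/2}X_m'\eps/n\|_2=O_P(\sqrt{p_m/n})$, the argument for \eqref{eq:basic} gives
\[
\|X\Delta\|_n^2+\lambda\|\Delta_{-m}\|_1\le O_P(\vartheta)\|\Delta\|_\Sigma .
\]
By Lemma \ref{lem:re}, $\|X\Delta\|_n+\|\Delta\|_\Sigma=O_P(\vartheta)$ and $\lambda\|\Delta_{-m}\|_1=O_P(\vartheta^2)$. If $\tau\le\sqrt{p_m/n}$ or $\tau\ge d^{-1/2}$, then $\vartheta\lesssim\sqrt{p_m}\rho_n$, and we take $\hat b=\tilde\beta_m$.

Otherwise $\vartheta\le2\tau$ and $\rho_n=n^{-1/2}+\tau^2$. For each coordinate $j$ of modality $m$, let $g_j\in\mathbb R^n$ minimize
\[
\ell_j(g)=\|g\|_n+\sup_{v\ne0}\frac{|\langle g,Xv\rangle_n-v_j|}{\tau\|Xv\|_n+\lambda\|v_{-m}\|_1}.
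\]
Let $g_j^*=X\Sigma^{-1}e_j$ and $\psi_j=X'g_j^*/n-e_j$, which is centered. On the event of Lemma \ref{lem:re},
\[
\ell_j(g_j^*)\lesssim\|g_j^*\|_n+\|\Sigma_m^{-1/2}\psi_{j,m}\|_2/\tau+\|\psi_{j,-m}\|_\infty/\lambda .
\]
Each term has bounded second moment, because $p_m/n\le\tau^2$. Hence $\sum_j\ell_j(g_j)^2=O_P(p_m)$. Define $\hat b_j=\tilde\beta_j+\langle g_j,Y-X\tilde\beta\rangle_n$. Then
\[
|\hat b_j-b_j|\le|\langle g_j,\eps\rangle_n|+\ell_j(g_j)\big(\tau\|X\Delta\|_n+\lambda\|\Delta_{-m}\|_1\big).
\]
Since $g_j$ depends only on $X$, we get $\|\hat b-b\|_2^2=O_P\{p_m(n^{-1}+\tau^4)\}$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $s\ge2$ and $k=\lfloor s/2\rfloor\wedge\lceil q/(2M)\rceil$. There is $c_0>0$ with the following property. Suppose $0\le\zeta\le c_0$, $0\le\kappa\le1$, $\kappa^2\zeta d\le c_0$ and $0\le t=O(1)$, and put $r=\sqrt n\kappa\zeta$. For large $n$, there are mixtures $P_0$ and $P_1$ of $n$-fold products of Gaussian laws in $\Theta$, with $P_0$ supported on $H_0$, such that the following hold.
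\begin{enumerate}
\item[(a)] The laws in $P_1$ have $\|\beta_m\|_2\le\|\gamma_m\|_2\asymp(t+r)/\sqrt n$. If $\kappa t=0$ or $s\to\infty$, then also $\sqrt{\nu_n}\ge t+t\zeta/3+r/4-o(1)$.
\item[(b)] We have $dP_1/dP_0=L_1L_2$. Here $L_1$ is the likelihood ratio of a part $(X^\circ,Y)$ of the data, and
\[
\log L_1=tZ_0'Y/\sqrt n-t^2\|Z_0\|_n^2/2,
\]
where $Z_0$ and $Y$ are independent $N(0,I_n)$ under $P_0$. On an event determined by $(X^\circ,Y)$, of $P_0$-probability tending to one,
\[
\E_{P_0}(-\log L_2\mid X^\circ,Y)\le\K:=C\,\frac nq\,(r+t\zeta)^2e^{54n\zeta/k}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Construction.} Let the columns of $\Lambda_l$ be the indicators of the first $K_l$ consecutive blocks of $\lfloor p_l/(2K_l)\rfloor$ coordinates. Let $J$ be the set of coordinates with zero loadings in the largest modality other than $m$, so that $|J|\ge q/(2M)$. Let $x^\circ$ denote all coordinates outside $J$.

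Let $l_0$ be a modality of size $d$. Set $\varrho=1/2$ if $l_0\ne m$ and $\kappa>0$, and $\varrho=0$ otherwise. When $l_0\neq m$, let the first factors of modalities $m$ and $l_0$ have correlation $\varrho$. All other factor correlations are zero. Then $V$ is diagonal and $V_{11}=1-\varrho^2$. Let $x^\circ$ follow the Gaussian factor model with these loadings and identity idiosyncratic covariance.

We define two linear forms in $x^\circ$, each with unit variance. Let
\[
z=x_{m,1}/\sqrt2\ \text{ if }\varrho=0,\qquad z=(x_{m,1}-2x_{l_0,1})/\sqrt8\ \text{ if }\varrho=1/2 .
\]
In the second case $z$ is uncorrelated with $f_m$. Therefore $\|\operatorname{Cov}(x^\circ,z)\|_2\lesssim\sqrt d$ whenever $\kappa>0$. Let $z_0$ be $\bar x_m-\varrho\bar x_{l_0}$ divided by its standard deviation. Here $\bar x_m$ averages the first block of modality $m$, and $\bar x_{l_0}$ averages the first $\lfloor s/2\rfloor$ coordinates of the first block of modality $l_0$, or all of that block if it is shorter. If $\varrho=0$ or $s\to\infty$, this standard deviation is $V_{11}^{1/2}+o(1)$.

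For $a\in\mathbb R^J$ with $\|a\|_0\le k$ and $\|a\|_2^2=\zeta$, set
\[
x_J=(e-\kappa z)a+g,\qquad y=e+tz_0/\sqrt n,
\]
where $e\sim N(0,1)$ and $g\sim N(0,I)$ are independent of each other and of $x^\circ$. Then $\var(x)=\Lambda\var(f)\Lambda'+\Sigma_u$, where
\[
\|\Sigma_u-I\|_2\le2\zeta+C\kappa\sqrt{\zeta d}\le1/2
\]
for small $c_0$. So $x$ has the same law as $\Lambda f+u$ with independent Gaussian vectors $f$ and $u\sim N(0,\Sigma_u)$. Completing the square in $e$ gives
\[
y=\frac t{\sqrt n}z_0+\frac{\kappa\zeta}{1+\zeta}z+\frac{a'x_J}{1+\zeta}+\eps,\qquad \eps\sim N\Big(0,\frac1{1+\zeta}\Big),
\]
with $\eps$ independent of $x$. At most $k+\lfloor s/2\rfloor\le s$ nuisance coefficients are nonzero, so this law lies in $\Theta$.

The vector $\beta_m$ is nonnegative and supported on the first block. Hence $\|\beta_m\|_2\le\|\beta_m\|_1=\|\gamma_m\|_2\asymp(t+r)/\sqrt n$. If $\kappa t=0$ or $s\to\infty$, then
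\[
\sqrt{\nu_n}\ge t\sqrt{1+\zeta}+\sqrt{3/32}\;r/\sqrt{1+\zeta}-o(1),
\]
which proves (a).

\emph{The mixtures.} Take $k$ disjoint groups of $N=\lfloor|J|/k\rfloor$ coordinates in $J$. Independently in each group, choose one coordinate uniformly, and set the corresponding entry of $a$ to $\pm\sqrt{\zeta/k}$ with a random sign. This defines $P_1$. Define $P_0$ with the same prior and the same law of $x^\circ$, but with $\kappa$ and $t$ replaced by zero in the equations for $x_J$ and $y$. The formula for $L_1$ is immediate.

Given $(X^\circ,Y)$, the groups are independent. Within a group, the columns are independent $N(0,I_n)$, except that one random column is shifted by $\pm\mu_i$ under $P_i$, where
\[
\mu_0=\sqrt{\zeta/k}\,Y,\qquad \mu_1=\sqrt{\zeta/k}\,(Y-tZ_0/\sqrt n-\kappa Z).
\]
Here $Z$ and $Z_0$ are the sample vectors of $z$ and $z_0$. Let $\bar\mu=\|\mu_0\|_2\vee\|\mu_1\|_2$. Relative to standard Gaussian columns $G_j$, a group has density
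\[
\pi_i=\frac1N\sum_{j=1}^N\cosh(\mu_i'G_j)\,e^{-\|\mu_i\|_2^2/2}\ \ge\ e^{-\bar\mu^2/2}.
\]
The summands of $\pi_0-\pi_1$ are independent and centered under the Gaussian law. Therefore
\begin{align*}
N\,\E(\pi_0-\pi_1)^2&=\cosh\|\mu_0\|_2^2+\cosh\|\mu_1\|_2^2-2\cosh(\mu_0'\mu_1)\\
&=\sum_{j\ge1}\frac{\|\mu_0^{\otimes2j}-\mu_1^{\otimes2j}\|_2^2}{(2j)!}\ \le\ 2\bar\mu^2\|\mu_0-\mu_1\|_2^2\,e^{\bar\mu^2},
\end{align*}
where we used $\|\mu_0^{\otimes j}-\mu_1^{\otimes j}\|_2\le j\bar\mu^{j-1}\|\mu_0-\mu_1\|_2$ for the tensor powers. The Kullback--Leibler divergence of one group is at most its $\chi^2$-divergence, which satisfies
\[
\E\{(\pi_0-\pi_1)^2/\pi_1\}\le2N^{-1}\bar\mu^2\|\mu_0-\mu_1\|_2^2\,e^{3\bar\mu^2/2}.
\]
On the event that $\|Y\|_n,\|Z\|_n,\|Z_0\|_n\le2$, we have $\bar\mu^2\le36n\zeta/k$ and $\|\mu_0-\mu_1\|_2^2\le4(\zeta/k)(\sqrt n\kappa+t)^2$. Summing over the $k$ groups and using $kN\ge q/(4M)$ proves (b).
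\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bai, J. and Ng, S. (2006). Confidence intervals for diffusion index forecasts and inference for factor-augmented regressions. \emph{Econometrica} 74, 1133--1150.
\item Bellec, P. C. and Zhang, C.-H. (2022). De-biasing the lasso with degrees-of-freedom adjustment. \emph{Bernoulli} 28, 713--743.
\item Beyhum, J. and Striaukas, J. (2024). Testing for sparse idiosyncratic components in factor-augmented regression models. arXiv:2307.13364.
\item Bradic, J., Chernozhukov, V., Newey, W. K. and Zhu, Y. (2025). Minimax semiparametric learning with approximate sparsity. arXiv:1912.12213.
\item Bradic, J., Fan, J. and Zhu, Y. (2022). Testability of high-dimensional linear models with nonsparse structures. \emph{Ann. Statist.} 50, 615--639.
\item Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45, 615--646.
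\item Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.
\item Fan, J., Liao, Y. and Mincheva, M. (2013). Large covariance estimation by thresholding principal orthogonal complements. \emph{J. R. Stat. Soc. B} 75, 603--680.
\item Fan, J., Lou, Z. and Yu, M. (2024). Are latent factor regression and sparse regression adequate? \emph{J. Amer. Statist. Assoc.} 119, 1076--1088.
\item Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15, 2869--2909.
\item Javanmard, A. and Montanari, A. (2018). Debiasing the lasso: optimal sample size for Gaussian designs. \emph{Ann. Statist.} 46, 2593--2622.
\item Jin, W., Wu, G. and Li, Q. (2026). Inference on the significance of modalities in multimodal generalized linear models. arXiv:2601.16196.
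\item Li, Q. and Li, L. (2022). Integrative factor regression and its inference for multimodal data analysis. \emph{J. Amer. Statist. Assoc.} 117, 2207--2221. arXiv:1911.04056.
\item Liaw, C., Mehrabian, A., Plan, Y. and Vershynin, R. (2017). A simple tool for bounding the deviation of random matrices on geometric sets. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, 277--299.
\item Ning, Y. and Liu, H. (2017). A general theory of hypothesis tests and confidence regions for sparse high dimensional models. \emph{Ann. Statist.} 45, 158--195.
\item Shinkyu, A. and Sueishi, N. (2022). Small tuning parameter selection for the debiased lasso. arXiv:2208.08679.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Xie, J. and Huang, D. (2026). Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360.
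\item Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76, 217--242.
\end{list}

\end{document}
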